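# A Short Proof of the Equivalence of Semidefinite Relaxation MIMO Detectors for Higher-Order QAM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three semidefinite relaxations (SDRs) are well known in multiple-input-multiple-output (MIMO) detection of higher-order QAM: the polynomial-inspired SDR (PI-SDR), the bound-constrained SDR (BC-SDR), and the virtually-antipodal SDR (VA-SDR). Ma, Su, Jaldén, Chang and Chi proved them equivalent. This paper gives a short, self-contained proof of all their equivalence theorems, including the necessary and sufficient condition for PI-SDR with four arbitrary roots. That case, originally the hardest, is settled by completing one square. The condition turns out to say that both extreme roots lie at least one standard deviation from the mean of the roots. For VA-SDR, one explicit formula converts a BC-SDR point for every QAM size. Neither semidefinite duality nor matrix factorization is used. As a complement, the natural extension of PI-SDR is shown to be strictly looser than BC-SDR from 256-QAM onward.

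## I. INTRODUCTION

Semidefinite relaxation replaces maximum-likelihood (ML) MIMO detection by a convex problem. For higher-order QAM this can be done in several ways. Wiesel *et al.* [2] encode the symbol energies as the roots of a polynomial (PI-SDR). Sidiropoulos and Luo [3] keep only bounds on the energies (BC-SDR). Mao *et al.* [4] expand each symbol into antipodal bits (VA-SDR). In Theorems 1–3 of [1], Ma *et al.* established the following:

1) VA-SDR and BC-SDR are equivalent for every $4^q$-QAM.
2) PI-SDR and BC-SDR are equivalent for 16-QAM.
3) With four arbitrary positive energy levels, PI-SDR and BC-SDR are equivalent exactly when the levels obey two square-root inequalities. The 64-QAM levels obey them.

The proof of the first statement in [1] factors the matrix variables and splits each column of a factor into a weighted sum of two unit vectors. The proof of the third is much longer. It reduces PI-SDR to Hankel matrices, rewrites these in a Vandermonde basis, dualizes two semidefinite programs, and parameterizes the dual solutions to decide when they are positive semidefinite (PSD).

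Two later works are closely related. Liu *et al.* [5] proved the equivalence of another pair of SDRs, constructing the larger matrix variable from eigendecompositions and auxiliary contractions. Jiang *et al.* [6] gave a general theorem on PSD constraints with a separable structure, from which they recover equivalence results of [1] and [5]. These works concern the passage between matrix variables of different sizes. We know of no derivation of the square-root inequalities other than the one in [1].

This paper proves all three statements by direct calculation. The main simplification concerns the third. Writing the quartic as a square plus an affine function gives the PI-SDR feasible set in closed form, and the inequalities can be read off from it. For the first statement, a rational formula replaces the factorization and the vector splitting.

Several ingredients are borrowed. From [1] we keep the 16-QAM PI-SDR argument, the triangle inequality in the easy direction for VA-SDR, the grouping of the low-order bits, and the device of filling unconstrained entries with zeros. Prescribing the diagonal blocks of a matrix and obtaining the other blocks by a congruence also appears in [5]; our version is the usual linear regression formula. Reading lifted variables as moments is standard [7], [8]. Completing the square in a quartic and Heron's factorization are classical.

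Sections II and III fix the problem and the relaxations. Section IV proves the first two statements. Section V proves the third, and then considers 256-QAM and beyond.

## II. PROBLEM STATEMENT

Let $q\ge1$ and $m=2^q-1$. In real-valued form, ML detection of $4^q$-QAM symbols from a received vector $\mathbf y$ and a channel $\mathbf H$ is the problem

$$\min_{\mathbf s\in\{\pm1,\pm3,\ldots,\pm m\}^N}\ \|\mathbf y-\mathbf H\mathbf s\|^2 .$$

Each SDR introduces a symmetric matrix $\mathbf S$ in place of $\mathbf s\mathbf s^T$ and minimizes

$$f(\mathbf S,\mathbf s)=\operatorname{tr}(\mathbf H^T\mathbf H\mathbf S)-2\mathbf s^T\mathbf H^T\mathbf y+\|\mathbf y\|^2$$

over some set $\mathcal F$ of pairs $(\mathbf S,\mathbf s)$. As in [1], two SDRs are called *equivalent* when their sets $\mathcal F$ coincide.

We write $d(\mathbf X)$ for the vector of diagonal entries of $\mathbf X$, and $\mathbf 1$ for an all-one vector. The notation $\mathbf X\succeq\mathbf Y$ means that $\mathbf X-\mathbf Y$ is symmetric and PSD.

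## III. REVIEW OF THE THREE SDR DETECTORS

### A. Polynomial Inspired SDR

For 16-QAM, $s_i^2$ is a root of $(t-1)(t-9)$. The set $\mathcal F_{\sf PI}$ consists of the pairs with $\mathbf S\succeq\mathbf s\mathbf s^T$ for which some $(\mathbf U,\mathbf u)$ satisfies

$$\mathbf U\succeq\mathbf u\mathbf u^T,\qquad \mathbf u=d(\mathbf S),\qquad d(\mathbf U)-10\mathbf u+9\cdot\mathbf 1=\mathbf 0. \tag{1}$$

For four energy levels $0<r_1<r_2<r_3<r_4$, let

$$p(t)=\prod_{j=1}^4(t-r_j)=p_0+p_1t+p_2t^2+p_3t^3+t^4 .$$

The 64-QAM levels are $1,9,25,49$. Now $\mathcal F_{\sf PI}$ consists of the pairs with $\mathbf S\succeq\mathbf s\mathbf s^T$ for which some

$$\mathbf u=\begin{bmatrix}\mathbf u_1\\ \mathbf u_2\end{bmatrix}\in\mathbb R^{2N},\qquad \mathbf U=\begin{bmatrix}\mathbf U_{11}&\mathbf U_{12}\\ \mathbf U_{12}^T&\mathbf U_{22}\end{bmatrix}\succeq\mathbf u\mathbf u^T$$

satisfy

$$\mathbf u_1=d(\mathbf S),\qquad \mathbf u_2=d(\mathbf U_{11}), \tag{2}$$

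$$p_0\mathbf 1+p_1\mathbf u_1+p_2\,d(\mathbf U_{11})+p_3\,d(\mathbf U_{12})+d(\mathbf U_{22})=\mathbf 0. \tag{3}$$

### B. Bound Constrained SDR

For $4^q$-QAM,

$$\mathcal F_{\sf BC}=\{(\mathbf S,\mathbf s)\mid \mathbf S\succeq\mathbf s\mathbf s^T,\ \ S_{ii}\in[1,m^2]\text{ for all }i\}.$$

For four arbitrary levels, the interval is $[r_1,r_4]$.

### C. Virtually Antipodal SDR

Every symbol is the inner product of a vector in $\{\pm1\}^q$ with $\mathbf w=[1,2,\ldots,2^{q-1}]^T$. Let $\mathbf W=\operatorname{blkdiag}(\mathbf w^T,\ldots,\mathbf w^T)\in\mathbb R^{N\times qN}$. Then

$$\mathcal F_{\sf VA}=\{(\mathbf W\mathbf B\mathbf W^T,\mathbf W\mathbf b)\mid \mathbf B\succeq\mathbf b\mathbf b^T,\ \ d(\mathbf B)=\mathbf 1\}.$$

The bits are listed here by symbol, and in [1] by weight. This permutation does not change $\mathcal F_{\sf VA}$.

## IV. EQUIVALENCE FOR VA-SDR AND FOR 16-QAM PI-SDR

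### A. Main Result and Implications

The following statement combines Theorems 1 and 2 of [1].

**Theorem 1** *For every $q\ge1$, $\mathcal F_{\sf VA}=\mathcal F_{\sf BC}$. For 16-QAM, both sets also equal $\mathcal F_{\sf PI}$.*

Since the objective plays no part, we have at once:

**Corollary 1** *For any objective $f(\mathbf S,\mathbf s)$, the relaxations identified in Theorem 1 have the same optimal value and the same optimal pairs $(\mathbf S,\mathbf s)$.*

The proof also supplies the auxiliary variables, so a solution of one SDR converts explicitly into a solution of another.

### B. First Part of the Proof of Theorem 1: $\mathcal F_{\sf PI}=\mathcal F_{\sf BC}$

With $\mathbf u=d(\mathbf S)$, condition (1) asks for a PSD matrix $\mathbf U-\mathbf u\mathbf u^T$ whose diagonal entries are $(S_{ii}-1)(9-S_{ii})$. One exists exactly when these numbers are nonnegative, in which case a diagonal matrix will do. This is the condition $1\le S_{ii}\le9$.

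### C. Second Part of the Proof of Theorem 1: $\mathcal F_{\sf VA}=\mathcal F_{\sf BC}$

Let $(\mathbf S,\mathbf s)=(\mathbf W\mathbf B\mathbf W^T,\mathbf W\mathbf b)\in\mathcal F_{\sf VA}$. Then $\mathbf S-\mathbf s\mathbf s^T=\mathbf W(\mathbf B-\mathbf b\mathbf b^T)\mathbf W^T\succeq\mathbf 0$. Let $\mathbf B_i$ be the $i$th diagonal $q\times q$ block of $\mathbf B$. In the seminorm $(\mathbf x^T\mathbf B_i\mathbf x)^{1/2}$, each coordinate vector has length $1$ and $\mathbf w$ has length $\sqrt{S_{ii}}$. The triangle inequality gives

$$1=2^{q-1}-\sum_{j=0}^{q-2}2^j\ \le\ \sqrt{S_{ii}}\ \le\ \sum_{j=0}^{q-1}2^j=m ,$$

so $(\mathbf S,\mathbf s)\in\mathcal F_{\sf BC}$.

Conversely, let $(\mathbf S,\mathbf s)\in\mathcal F_{\sf BC}$. The bit patterns $\mathbf c=[-1,\ldots,-1,1]^T$ and $\mathbf 1$ satisfy $\mathbf w^T\mathbf c=1$ and $\mathbf w^T\mathbf 1=m$. Since $S_{ii}\in[1,m^2]$, some convex combination $\mathbf B_i$ of $\mathbf c\mathbf c^T$ and $\mathbf 1\mathbf 1^T$ has $\mathbf w^T\mathbf B_i\mathbf w=S_{ii}$. It is PSD with unit diagonal. Put

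$$\mathbf a_i=\mathbf B_i\mathbf w/S_{ii},\qquad \mathbf E_i=\mathbf B_i-S_{ii}\mathbf a_i\mathbf a_i^T .$$

Then $\mathbf w^T\mathbf a_i=1$ and $\mathbf w^T\mathbf E_i\mathbf w=0$. Also $\mathbf E_i\succeq\mathbf 0$, by the Cauchy–Schwarz inequality $(\mathbf x^T\mathbf B_i\mathbf w)^2\le S_{ii}\,\mathbf x^T\mathbf B_i\mathbf x$.

With $\mathbf A=\operatorname{blkdiag}(\mathbf a_1,\ldots,\mathbf a_N)$ and $\mathbf E=\operatorname{blkdiag}(\mathbf E_1,\ldots,\mathbf E_N)$, define

$$\mathbf b=\mathbf A\mathbf s,\qquad \mathbf B=\mathbf A\mathbf S\mathbf A^T+\mathbf E . \tag{4}$$

The diagonal blocks of $\mathbf B$ are the $\mathbf B_i$, so $d(\mathbf B)=\mathbf 1$. Next, $\mathbf B-\mathbf b\mathbf b^T=\mathbf A(\mathbf S-\mathbf s\mathbf s^T)\mathbf A^T+\mathbf E\succeq\mathbf 0$. Finally, $\mathbf W\mathbf A=\mathbf I$ and $\mathbf W\mathbf E\mathbf W^T=\mathbf 0$, so $(\mathbf W\mathbf B\mathbf W^T,\mathbf W\mathbf b)=(\mathbf S,\mathbf s)$. Hence $(\mathbf S,\mathbf s)\in\mathcal F_{\sf VA}$. ∎

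## V. PI-SDR FOR LARGER QAM SIZES

### A. Equivalence of PI-SDR and BC-SDR for Four Energy Levels

We now come to Theorem 3 of [1].

**Theorem 2** *Let $0<r_1<r_2<r_3<r_4$. Then $\mathcal F_{\sf PI}=\mathcal F_{\sf BC}$ if and only if*

$$\sqrt{r_4-r_1}\le\min\left\{\sqrt{r_2-r_1}+\sqrt{r_3-r_1},\ \ \sqrt{r_4-r_3}+\sqrt{r_4-r_2}\right\}. \tag{5}$$

For the levels $1,9,25,49$, dividing (5) by $\sqrt8$ gives $\sqrt6\le\min\{1+\sqrt3,\sqrt3+\sqrt5\}$, which is true. Together with Theorem 1, this yields:

**Corollary 2** *For 64-QAM, $\mathcal F_{\sf PI}=\mathcal F_{\sf BC}=\mathcal F_{\sf VA}$, and the conclusion of Corollary 1 holds.*

*Proof of Theorem 2:* Let $\mu=\frac14\sum_jr_j$ and $\sigma^2=\frac14\sum_j(r_j-\mu)^2$. The numbers $r_j-\mu$ sum to zero, so their pairwise products sum to $-2\sigma^2$. The expansion of $p$ about $\mu$ therefore begins with $(t-\mu)^4-2\sigma^2(t-\mu)^2$. Completing the square gives

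$$p(t)=g(t)^2+\ell(t),\qquad g(t)=(t-\mu)^2-\sigma^2, \tag{6}$$

with $\ell$ affine. Define

$$h(t)=\max\{g(t),0\}^2+\ell(t).$$

*1) The feasible set:* We claim that

$$\mathcal F_{\sf PI}=\{(\mathbf S,\mathbf s)\mid \mathbf S\succeq\mathbf s\mathbf s^T,\ \ h(S_{ii})\le0\text{ for all }i\}. \tag{7}$$

Suppose that (2) holds, fix $i$, and write $x=S_{ii}$. Let $\mathbf v$, $\mathbf V$ and $\mathbf C=\mathbf V-\mathbf v\mathbf v^T$ be the restrictions of $\mathbf u$, $\mathbf U$ and $\mathbf U-\mathbf u\mathbf u^T$ to the indices $\{i,N+i\}$. Condition (2) reads

$$v_1=x,\qquad v_2=V_{11}=x^2+C_{11}.$$

The $i$th entry of (3) is obtained from $p(t)$ by replacing $t,t^2,t^3,t^4$ with $v_1,V_{11},V_{12},V_{22}$. Write $g(t)=g(0)+\mathbf k^T[t,t^2]^T$, where $\mathbf k=[-2\mu,1]^T$. Since $v_2=V_{11}$, the replacement turns $g(t)^2$ into

$$g(0)^2+2g(0)\,\mathbf k^T\mathbf v+\mathbf k^T\mathbf V\mathbf k=\big(g(0)+\mathbf k^T\mathbf v\big)^2+\mathbf k^T\mathbf C\mathbf k .$$

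Here $g(0)+\mathbf k^T\mathbf v=g(x)+C_{11}$. By (6), the $i$th equation of (3) is thus

$$\big(g(x)+C_{11}\big)^2+\mathbf k^T\mathbf C\mathbf k+\ell(x)=0. \tag{8}$$

At a feasible point $\mathbf C\succeq\mathbf 0$, so $C_{11}\ge0$ and $\mathbf k^T\mathbf C\mathbf k\ge0$. The left side of (8) is then at least $h(x)$, whence $h(x)\le0$.

Conversely, suppose that $h(S_{ii})\le0$ for all $i$. For each $i$, with $x=S_{ii}$ and $\delta=\max\{-g(x),0\}$, take

$$\mathbf v=\begin{bmatrix}x\\ x^2+\delta\end{bmatrix},\qquad 
\mathbf C=\delta\begin{bmatrix}1\\2\mu\end{bmatrix}\begin{bmatrix}1\\2\mu\end{bmatrix}^T+\begin{bmatrix}0&0\\0&-h(x)\end{bmatrix}\succeq\mathbf 0 .$$

Set all entries of $\mathbf U-\mathbf u\mathbf u^T$ outside these $N$ disjoint blocks to zero. Then $\mathbf U\succeq\mathbf u\mathbf u^T$, and (2) holds because $C_{11}=\delta$. Equation (8) holds because $g(x)+\delta=\max\{g(x),0\}$ and $\mathbf k^T\mathbf C\mathbf k=-h(x)$. This proves (7).

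*2) Comparison with BC-SDR:* The function $h$ is convex, since $\max\{g,0\}$ is convex and nonnegative. Moreover $h\le p$, with equality exactly where $g\ge0$. In particular $h(r_1)\le0$ and $h(r_4)\le0$, so $h\le0$ on $[r_1,r_4]$.

Suppose that $g(r_1)\ge0$ and $g(r_4)\ge0$. The vertex $\mu$ of the parabola $g$ lies in $[r_1,r_4]$, so $g>0$ outside this interval. There $h=p>0$, and (7) gives $\mathcal F_{\sf PI}=\mathcal F_{\sf BC}$.

Suppose instead that $g(r)<0$ for some $r\in\{r_1,r_4\}$. Then $h(r)<p(r)=0$. By continuity, $h(x)<0$ for some $x>0$ just outside $[r_1,r_4]$. The pair $(x\mathbf I,\mathbf 0)$ lies in $\mathcal F_{\sf PI}$ but not in $\mathcal F_{\sf BC}$. Thus

$$\mathcal F_{\sf PI}=\mathcal F_{\sf BC}\iff g(r_1)\ge0\ \text{ and }\ g(r_4)\ge0. \tag{9}$$

*3) The square-root form:* Let $r\in\{r_1,r_4\}$, and let $0<\alpha<\beta<\gamma$ be the square roots of the distances from $r$ to the other three roots. Those roots lie on one side of $r$, so

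$$4|\mu-r|=\alpha^2+\beta^2+\gamma^2,\qquad 4\big(\sigma^2+(\mu-r)^2\big)=\alpha^4+\beta^4+\gamma^4 .$$

Consequently

$$\begin{aligned}8g(r)&=(\alpha^2+\beta^2+\gamma^2)^2-2(\alpha^4+\beta^4+\gamma^4)\\&=\big[(\alpha+\beta)^2-\gamma^2\big]\big[\gamma^2-(\beta-\alpha)^2\big],\end{aligned}$$

which is Heron's factorization. The last factor is positive, so $g(r)\ge0$ exactly when $\gamma\le\alpha+\beta$. For $r=r_1$ and $r=r_4$, these are the two inequalities in (5). ∎

Two remarks may be helpful.

1) By (9), the condition for equivalence is $r_1\le\mu-\sigma$ and $r_4\ge\mu+\sigma$. When it fails, (7) still describes PI-SDR exactly.

2) For 64-QAM, $\mu=21$ and $\sigma^2=336$, and (6) becomes
$$(t-1)(t-9)(t-25)(t-49)=(t^2-42t+105)^2-4096\,t .$$
The equivalence follows from $g(1)=64$ and $g(49)=448$.

### B. Non-Equivalence for 256-QAM and Beyond

The theorems of [1] are now proved. They do not cover PI-SDR for $q\ge4$, so we briefly consider its natural extension.

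Let $L=2^{q-1}$ and $p(t)=\prod_{j=1}^L\big(t-(2j-1)^2\big)=\sum_{j=0}^Lp_jt^j$. Let $\mathbf u$ have blocks $\mathbf u_1,\ldots,\mathbf u_{L/2}\in\mathbb R^N$, and partition $\mathbf U$ accordingly. Define $\mathcal F_{\sf PI}$ as the set of pairs with $\mathbf S\succeq\mathbf s\mathbf s^T$ for which there exist $\mathbf U\succeq\mathbf u\mathbf u^T$ and $\mathbf z_0,\ldots,\mathbf z_L\in\mathbb R^N$ with

$$\mathbf z_0=\mathbf 1,\quad \mathbf z_1=d(\mathbf S),\quad \mathbf u_j=\mathbf z_j,\quad d(\mathbf U_{jk})=\mathbf z_{j+k},\quad \sum_{n=0}^Lp_n\mathbf z_n=\mathbf 0 \tag{10}$$

for $1\le j,k\le L/2$. For $q=2$ and $q=3$, this is the definition in Section III-A.

**Proposition 1** *For every $q\ge4$, $\mathcal F_{\sf BC}$ is a proper subset of $\mathcal F_{\sf PI}$.*

The proof is in the Appendix.

## VI. CONCLUSION AND DISCUSSION

The equivalence theorems of Ma *et al.* follow from two formulas. Formula (4) lifts a BC-SDR point to VA-SDR. Identity (8) writes the quartic constraint of PI-SDR as two nonnegative terms plus an affine one, after which the auxiliary variables can be eliminated by inspection.

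Among the $4^q$-QAM constellations with $q\ge2$, Proposition 1 shows that 16-QAM and 64-QAM are the only ones for which all three feasible sets agree. This is a statement about feasible sets. Whether the larger PI-SDR set noticeably affects error rates is not studied here.

## APPENDIX

### Proof of Proposition 1

Let $\mathbf S\succeq\mathbf s\mathbf s^T$. Suppose that $T_1,\ldots,T_N$ are finitely valued random variables with $\mathrm E\,T_i=S_{ii}$ and $\mathrm E\,p(T_i)=0$. Put $\boldsymbol\xi_j=[T_1^j,\ldots,T_N^j]^T$, with $\boldsymbol\xi_0=\mathbf 1$, and stack $\boldsymbol\xi_1,\ldots,\boldsymbol\xi_{L/2}$ into $\boldsymbol\xi$. Then $\mathbf z_j=\mathrm E\,\boldsymbol\xi_j$, $\mathbf u=\mathrm E\,\boldsymbol\xi$ and $\mathbf U=\mathrm E\,\boldsymbol\xi\boldsymbol\xi^T\succeq\mathbf u\mathbf u^T$ satisfy (10), so $(\mathbf S,\mathbf s)\in\mathcal F_{\sf PI}$. Taking each $T_i$ supported on the two roots $1$ and $m^2$ proves $\mathcal F_{\sf BC}\subseteq\mathcal F_{\sf PI}$.

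For strictness, let $\tau=(2L-2)^2$. Factoring differences of squares gives $p(\tau)=-[1\cdot3\cdots(4L-3)]$, while $p(0)=[1\cdot3\cdots(2L-1)]^2$. Hence

$$R:=-\frac{p(\tau)}{p(0)}=\prod_{j=1}^{L-1}\frac{2L+2j-1}{2j+1}.$$

Every factor exceeds $1$, and the product of the first two exceeds $\tau/15$. Since $L\ge8$, the factors with $j=3,4,5,6$ each exceed $2$. Therefore $R>\tau$.

Let each $T_i$ equal $\tau$ with probability $1/(1+R)$, and $0$ otherwise. Then $\mathrm E\,p(T_i)=0$, and $x=\mathrm E\,T_i=\tau/(1+R)$ lies in $(0,1)$. Thus $(x\mathbf I,\mathbf 0)$ belongs to $\mathcal F_{\sf PI}$ but not to $\mathcal F_{\sf BC}$. ∎
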